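\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\iprod}[2]{\langle #1,#2 \rangle}
\def\S{{\cal S}}
\def\vol{{\rm Vol}}
\def\eps{{\varepsilon}}
\def\diam{{\rm diam}}
\def\inrad{{\rm Inrad}}

\begin{document}
\title{The illumination exponent of ball-bodies\\ and uniformly acute sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the illumination number can grow among ball-bodies, the intersections of Euclidean unit balls in $\RR^n$. Bezdek conjectured the bound $(2-\eps)^n$ with a universal $\eps>0$. We show that it fails, even for centrally symmetric ball-bodies whose in-radius is bounded below independently of the dimension: for every $\eps>0$ there is $r>0$ for which such bodies, of in-radius at least $r$, can require $(2-\eps)^n$ directions. Conversely, in-radius $r$ forces the bound $(2-r/4+o(1))^n$. The main step is a construction of $(2-\eps)^n$ points in $\RR^n$ all of whose angles are at most $\pi/2-\delta(\eps)$. This answers a question of Kupavskii and Zakharov, who had reached the base $\sqrt2$. We also show that every polytope in $\RR^n$ is no harder to illuminate than some ball-body in $\RR^{n+1}$.
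\end{abstract}

\section{Definitions and Main Statements}\label{sec:first}

Our subject is the illumination problem in the class $\S_n$ of ball-bodies. This class is treated at length by Artstein-Avidan and Florentin \cite{AF}, whose notation we keep. Thus $B(x,r)$ is a closed Euclidean ball, $B_2^n=B(0,1)$, and $\inrad(K)$ is the largest radius of a ball inside $K$. The number of elements of a finite set $X$ is $|X|$, and $n\ge2$ throughout.

\begin{definition}
For $A\subset\RR^n$ let $A^c=\bigcap_{x\in A}B(x,1)$. Sets of this form are called ball-bodies, and ball-polyhedra when $A$ is finite. We write $\S_n$ for the class of ball-bodies, from which we exclude here the empty set, single points and $\RR^n$.
\end{definition}

Ball-bodies are uniformly convex, in the following standard sense. In particular they have non-empty interior.

\begin{lem}\label{lem:depth}
Let $K\in\S_n$, $x,y\in K$ and $\theta\in[0,1]$. Then $K$ contains the ball with center $(1-\theta)x+\theta y$ and radius $\frac12\theta(1-\theta)\|x-y\|_2^2$.
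\end{lem}

\begin{proof}
Write $K=A^c$, $m=(1-\theta)x+\theta y$ and $s=\theta(1-\theta)\|x-y\|_2^2$. For $a\in A$,
\[
\|m-a\|_2^2=(1-\theta)\|x-a\|_2^2+\theta\|y-a\|_2^2-s\le 1-s ,
\]
so that $\|m-a\|_2\le 1-s/2$.
\end{proof}

\begin{definition}
Let $K\subset \RR^n$ be a convex body. A vector $v$ illuminates $x\in\partial K$ if $x+tv\in{\rm int}(K)$ for some $t>0$, or equivalently if $\iprod{\nu}{v}<0$ for every outer normal $\nu\ne0$ of $K$ at $x$. The illumination number $I(K)$ is the least number of vectors which together illuminate all of $\partial K$.
\end{definition}

The Boltyanski--Hadwiger conjecture asserts that $I(K)\le 2^n$, the value for the cube. It is classical in the plane, and a proof for $n=3$ was recently given in \cite{AHZ}. Gorodzha \cite{Gor} proved that
\begin{equation}\label{eq:gor}
I(K)\le 2^n\,(n\ln n+n\ln\ln n+O(n))
\end{equation}
for all convex bodies in $\RR^n$.

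Curvature is known to help. Schramm \cite{Schramm} showed that $I(K)\le(\sqrt{3/2}+o(1))^n$ for bodies of constant width, and Bezdek \cite{Bez12} extended this to the ball-bodies $A^c$ with $\diam(A)\le1$. Even for constant width the growth can be exponential \cite{ABP}. Bezdek asked whether an exponential saving over the cube persists for all ball-polyhedra \cite[Problem 13.3]{Bez08}. The question is recorded for $\S_n$ in \cite[Section 6.3.2]{AF}, as follows.

\begin{conj}[Bezdek]\label{conj:bez}
There exists $\eps>0$ such that $I(K)\le(2-\eps)^n$ for all $n\ge3$ and all $K\in\S_n$.
\end{conj}

A very small ball-body can be nearly homothetic to any given convex body, and one might hope to protect the conjecture by keeping the in-radius away from zero. The bodies are then uniformly convex and within a bounded distance of the Euclidean ball, with constants independent of $n$. Our main theorem shows that no $\eps$ works for all such classes, even under central symmetry.

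\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there exists $r>0$ such that, for all sufficiently large $n$, there is a centrally symmetric ball-polyhedron $K\subset\RR^n$ with
\[
\inrad(K)\ge r\qquad{\rm and}\qquad I(K)\ge(2-\eps)^n .
\]
\end{thm}

By \eqref{eq:gor} the number $2$ cannot be increased. The next theorem shows that $r$ has to depend on $\eps$.

\begin{thm}\label{thm:upper}
Let $K\in\S_n$ and $\rho=(\vol(K)/\vol(B_2^n))^{1/n}$. Then
\[
I(K)\le 33\,n\ln(5n^2)\left(2-\frac{\rho}{4}\right)^n .
\]
In particular $I(K)<2^n$ when $n$ is large and $\rho\ge 9\ln n/n$.
\end{thm}

Since $\rho\ge\inrad(K)$, the two theorems determine exactly which lower bounds on the in-radius imply an estimate of Bezdek's type.

\begin{cor}
Let $r_n\in(0,1]$. The following are equivalent:\\
(i) There is $\eps>0$ such that, for all large $n$, every $K\in\S_n$ with $\inrad(K)\ge r_n$ satisfies $I(K)\le(2-\eps)^n$.\\
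(ii) $\liminf_{n\to\infty} r_n>0$.
\end{cor}

Theorem \ref{thm:main} comes from a statement about angles.

\begin{definition}
A finite set $X\subset\RR^n$ with $|X|\ge2$ is $\delta$-acute, where $0<\delta\le1$, if
\[
\iprod{x-z}{y-z}\ge\delta\,\diam(X)^2\qquad\text{for all } z\in X,\ \ x,y\in X\setminus\{z\}.
\]
\end{definition}

Every angle in such a set is at most $\pi/2-\delta$. We allow $x=y$, so all distances are at least $\sqrt\delta\,\diam(X)$.

\begin{thm}\label{thm:acute}
For every $\eps\in(0,1)$ there exists $\delta>0$ such that, for all sufficiently large $n$, there is a $\delta$-acute set in $\RR^n$ with at least $(2-\eps)^n$ points.
\end{thm}

Danzer and Gr\"unbaum \cite{DG} proved that a set in $\RR^n$ without obtuse angles has at most $2^n$ points. Following work of Erd\H{o}s and F\"uredi \cite{EF} and of Zakharov \cite{Zak}, Gerencs\'er and Harangi \cite{GH} found $2^{n-1}+1$ points with only acute angles, although some of these angles approach $\pi/2$ extremely fast as $n$ grows. Kupavskii and Zakharov \cite{KZ} therefore considered the exponential growth rate of sets with all angles at most a fixed $\alpha<\pi/2$. They asked whether its limit as $\alpha\to\pi/2$ is $2$, and proved that it is at least $\sqrt2$. By Theorem \ref{thm:acute} the limit is $2$.

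Our last theorem concerns ball-bodies with no restriction on their size.

\begin{thm}\label{thm:transfer}
For every polytope $P\subset\RR^n$ with non-empty interior there is a ball-polyhedron $K\subset\RR^{n+1}$ with $I(K)\ge I(P)$.
\end{thm}

Hence the Boltyanski--Hadwiger conjecture for ball-polyhedra would give $I(P)\le2\cdot2^n$ for all polytopes in $\RR^n$.

\section{From Acute Sets to Ball-Bodies}\label{sec:bodies}

We begin with a way of prescribing outer normals of a ball-polyhedron.

\begin{definition}
Let $Y\subset\RR^n$ be finite with $|Y|\ge2$. A vector $\nu\neq0$ exposes $y\in Y$ with margin $\mu>0$ if
\[
\iprod{\nu}{y-y'}\ge\mu\,\|\nu\|_2\,\diam(Y)\qquad\text{for all } y'\in Y\setminus\{y\}.
\]
\end{definition}

This condition is unaffected by dilating $Y$.

\begin{lem}\label{lem:balls}
Let ${\cal N}$ be a non-empty finite family of pairs $(y,\nu)$ in which $\nu$ exposes $y\in Y$ with margin $\mu$. Dilate $Y$ so that $\diam(Y)=2\mu$, and let
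\[
K=\bigcap_{(y,\nu)\in{\cal N}}B\left(y-\frac{\nu}{\|\nu\|_2},\,1\right).
\]
Then $Y\subset K$ and $\inrad(K)\ge\mu^2/2$. For each $(y,\nu)\in{\cal N}$, the point $y$ lies on $\partial K$ and $\nu$ is an outer normal of $K$ at $y$. If ${\cal N}=-{\cal N}$ then $K=-K$.
\end{lem}

\begin{proof}
Let $(y,\nu)\in{\cal N}$, with $\|\nu\|_2=1$ as we may assume. For $y'\in Y\setminus\{y\}$,
\[
\|y'-(y-\nu)\|_2^2=1+\|y-y'\|_2^2-2\iprod{\nu}{y-y'}\le 1+4\mu^2-4\mu^2=1 .
\]
So $B(y-\nu,1)$ contains $Y$, and it has outer normal $\nu$ at its boundary point $y$. The bound on the in-radius is Lemma \ref{lem:depth}, applied with $\theta=1/2$ to a diameter of $Y$. The last claim is clear.
\end{proof}

\begin{prop}\label{prop:nonsym}
If $X\subset\RR^n$ is $\delta$-acute, then there is a ball-polyhedron $K\subset\RR^n$ with $\inrad(K)\ge\delta^2/2$ and $I(K)\ge|X|$.
\end{prop}

\begin{proof}
For distinct $x,y\in X$ the vector $x-y$ exposes $x$ with margin $\delta$. Apply Lemma \ref{lem:balls} to all the pairs $(x,x-y)$. The resulting body has the opposite outer normals $x-y$ at $x$ and $y-x$ at $y$. Thus no vector illuminates two points of $X$.
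\end{proof}

\begin{rem}\label{rem:GH}
Any finite set with only acute angles is $\delta$-acute for some $\delta>0$. The sets of \cite{GH} therefore give ball-polyhedra with $I(K)\ge2^{n-1}+1$, which already refutes Conjecture \ref{conj:bez} as literally stated. We have not seen this consequence recorded. The in-radii of these examples tend to zero, and by Theorem \ref{thm:upper} they must. The content of Theorem \ref{thm:main} is that the in-radius can be held fixed.
\end{rem}

In a strictly convex body with $K=-K$, two boundary points have opposite normals only if they are $x$ and $-x$. In the symmetric case we therefore use an obstruction involving three points.

\begin{prop}\label{prop:sym}
If $X\subset\RR^n$ is $\delta$-acute, then there is a ball-polyhedron $K=-K\subset\RR^{n+1}$ with $\inrad(K)\ge\delta^4/2592$ and $I(K)\ge|X|/2$.
\end{prop}

\begin{proof}
Assume that $\diam(X)=1$ and $0\in X$. Let $Y=\{\pm(x,1):x\in X\}$, so that $\diam(Y)\le3$, and let $\gamma=\delta^2/8$. For distinct $x,y\in X$ and $e\in X-X$ put
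\[
u=x-y+\frac\delta2\,e,\qquad m=\frac{x+y}{2},\qquad \nu(x,y,e)=\big(u,\ \gamma-\iprod{u}{m}\big).
\]
Since $X$ is $\delta$-acute and $\|e\|_2\le1$, for $x'\in X$ we have
\[
\iprod{u}{x-x'}\ge\frac\delta2\ \ \text{ if } x'\ne x,\qquad\quad \iprod{u}{x'-y}\ge\frac\delta2\ \ \text{ if } x'\ne y .
\]
Writing $\nu=\nu(x,y,e)$, we get
\begin{align*}
\iprod{\nu}{(x,1)-(x',1)}&\ge\delta/2\ge2\gamma &&\text{for } x'\ne x,\\
\iprod{\nu}{(x,1)+(x',1)}&=\iprod{u}{x'-y}+2\gamma\ge2\gamma &&\text{for all } x'.
\end{align*}
Also $\|\nu\|_2\le3$. Hence $\nu$ exposes $(x,1)$ in $Y$ with margin $\mu=2\gamma/9=\delta^2/36$. Apply Lemma \ref{lem:balls} to all these pairs and their negatives. We obtain $K=-K$ with the stated in-radius, and we keep the names $(x,1)$ for the dilated points.

Suppose that $(v,\tau)$ illuminates both $(x,1)$ and $(y,1)$, where $x\ne y$. It has negative inner product with $\nu(x,y,e)$ and with $\nu(y,x,-e)=(-u,\gamma+\iprod{u}{m})$, which means that
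\[
|\iprod{u}{v-\tau m}|<-\tau\gamma .
\]
So $\tau<0$, and we may normalize $\tau=-1$. Using the inequality for $e$ and for $-e$, and subtracting, we find that
\begin{equation}\label{eq:mid}
\left|\left\langle e,\ v+\frac{x+y}{2}\right\rangle\right|<\frac{2\gamma}{\delta}=\frac\delta4\qquad\text{for all } e\in X-X .
\end{equation}
If the same vector illuminates a third point $(z,1)$, then \eqref{eq:mid} also holds with $z$ in place of $y$. Taking $e=y-z$ and subtracting gives $\|y-z\|_2^2<\delta$, a contradiction. Thus each vector illuminates at most two of the $|X|$ boundary points $(x,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:acute}]
For large $n$, take a $\delta$-acute set in $\RR^{n-1}$ with at least $(2-\eps/2)^{n-1}\ge2(2-\eps)^n$ points, where $\delta$ depends only on $\eps$. Apply Proposition \ref{prop:sym}.
\end{proof}

\section{Uniformly Acute Sets}\label{sec:acute}

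For vertices $x,z$ of the cube $\{\pm1\}^n$ let $D(x,z)=\{i:x_i\ne z_i\}$. Then
\begin{equation}\label{eq:cube}
\iprod{x-z}{y-z}=4\,|D(x,z)\cap D(y,z)| ,
\end{equation}
so the angle at $z$ is right when the two sets are disjoint, and acute otherwise.

Gerencs\'er and Harangi remove all the right angles with one extra coordinate, by moving each vertex on a scale of its own. The number of scales then grows with $n$. We carry out their perturbation only inside blocks of a fixed number $d$ of coordinates, spending one extra coordinate per block. A block improves a right angle when it meets both $D(x,z)$ and $D(y,z)$, and has no effect when it misses one of them. A single partition into blocks is useless, since the two sets may occupy different blocks. We therefore use several overlapping partitions, in the spirit of expander codes \cite{SS}. To leading order their effects add up.

\subsection{A single block}

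Fix $d\ge2$ and let $M=32d$. Number the points of $\{\pm1\}^d$ from $1$ to $2^d$ in any order, and for the $k^{\rm th}$ point $x$ set
\[
b(x)=M^k,\qquad a(x)=\frac{b(x)^2}{16d}.
\]
For $x,y,z\in\{\pm1\}^d$ define
\begin{align*}
Q(x,y,z)={}&(b(x)-b(z))(b(y)-b(z))\\
&-\iprod{a(x)x-a(z)z}{y-z}-\iprod{a(y)y-a(z)z}{x-z}.
\end{align*}
This is the coefficient of $t^2$ in the inner product \eqref{eq:cube} after each $x$ is replaced by $((1-t^2a(x))x,\ t\,b(x))$. Let $A=2M^{2^{d+1}}$. The following lemma is a first-order version of the construction in \cite{GH}.

\begin{lem}\label{lem:block}
(i) The quantities $a$, $b$ and $|Q|$ are all at most $A$.\\
(ii) If $x=z$ or $y=z$ then $Q(x,y,z)=0$.\\
(iii) If $D(x,z)$ and $D(y,z)$ are non-empty and disjoint then $Q(x,y,z)\ge1$.
\end{lem}

\begin{proof}
We have $b^2\le A/2$, and each of the two inner products in $Q$ is at most $4d\max a\le A/8$ in absolute value. This gives (i), and (ii) is immediate.

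For (iii) let $s=|D(x,z)|$ and $s'=|D(y,z)|$, so that $s,s'\ge1$ and $s+s'\le d$. The vector $y-z$ is supported on $D(y,z)$, where it equals $-2z=-2x$. Hence $\iprod{x}{y-z}=\iprod{z}{y-z}=-2s'$, and the same holds with the roles of $x$ and $y$ exchanged. Therefore
\[
Q=(b(x)-b(z))(b(y)-b(z))+2s'(a(x)-a(z))+2s(a(y)-a(z)).
\]
The three points are distinct. Let $\beta\ge M$ be the largest of the three values of $b$, so that the other two are at most $\beta/M$. If $\beta=b(z)$, then
\[
Q\ge\frac{\beta^2}{4}-2d\cdot\frac{\beta^2}{16d}=\frac{\beta^2}{8}\ge1 .
\]
Otherwise we may assume by symmetry that $\beta=b(x)$, and then
\[
Q\ge-\beta\,b(z)+2a(x)-2d\,a(z)\ge\beta^2\left(-\frac1M+\frac4M-\frac1{8M^2}\right)\ge\frac{\beta^2}{M}\ge1 .\qedhere
\]
\end{proof}

\subsection{Overlapping blocks}

The next lemma is the usual random construction of an expander.

\begin{lem}\label{lem:expander}
Let $\eta\in(0,1/2)$, $L=\lceil5/\eta\rceil$ and $d=\lceil L/\eta\rceil$. Let $n$ be a multiple of $d$, and put $m=Ln/d\le\eta n$. There are sets $B_1,\dots,B_m\subset\{1,\dots,n\}$ of size $d$ such that:\\
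(i) every index lies in exactly $L$ of the $B_j$;\\
(ii) if $S,S'\subset\{1,\dots,n\}$ have at least $\eta n$ elements each, then at least $m/3$ of the $B_j$ meet both $S$ and $S'$.
\end{lem}

\begin{proof}
Choose $L$ independent uniformly random partitions of $\{1,\dots,n\}$ into $n/d$ labelled blocks of size $d$. Then (i) holds. Fix $S$ with $|S|\ge\eta n$, and fix a set of at least $m/3$ labels, $f_\ell$ of which belong to the $\ell^{\rm th}$ partition. The probability that $S$ misses all the blocks with these labels is at most
\[
\prod_{\ell=1}^L\left(1-\frac{f_\ell\, d}{n}\right)^{|S|}\le\exp\left(-\frac{md}{3n}\,|S|\right)\le e^{-L\eta n/3}\le e^{-5n/3}.
\]
There are at most $2^{n+m}\le4^n$ choices of $S$ and of the labels, and $4e^{-5/3}<1$. So for some choice of the partitions, every such $S$ misses fewer than $m/3$ blocks. This implies (ii).
\end{proof}

\subsection{The construction}

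\begin{proof}[Proof of Theorem \ref{thm:acute}]
Let $H$ be the binary entropy function, and choose $\eta\in(0,1/2)$ so small that
\begin{equation}\label{eq:eta}
2^{(1-H(\eta))/(1+\eta)}>2-\eps .
\end{equation}
Take $L,d,n,m$ and $B_1,\dots,B_m$ as in Lemma \ref{lem:expander}, and $a,b,Q,A$ as in Lemma \ref{lem:block} for this $d$. Let $C\subset\{\pm1\}^n$ be a maximal set with $|D(x,z)|\ge\eta n$ for all distinct $x,z\in C$. The Hamming balls of radius $\eta n$ around its points cover the cube, so $|C|\ge2^{(1-H(\eta))n}$. This is the Gilbert--Varshamov bound.

Identify $\{\pm1\}^{B_j}$ with $\{\pm1\}^d$, and let $a_j,b_j,Q_j$ denote the functions $a,b,Q$ evaluated on the coordinates in $B_j$. Let $P_j$ be the orthogonal projection of $\RR^n$ onto these coordinates. Set
\[
U(x)=\sum_{j=1}^m a_j(x)P_jx,\qquad t^2=\frac{1}{24\,d\,LA^2},
\]
and define $\Phi:C\to\RR^{n+m}$ by
\[
\Phi(x)=\big(x-t^2U(x),\ t\,b_1(x),\ \dots,\ t\,b_m(x)\big).
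\]
Every coordinate of $U(x)$ is at most $LA$ in absolute value. As $t^2LA\le1$ and $tA\le1$, we have $\|\Phi(x)\|_2^2\le4n+m\le5n$. Hence
\begin{equation}\label{eq:diam}
\diam(\Phi(C))^2\le20n .
\end{equation}

Let $z\in C$ and $x,y\in C\setminus\{z\}$, and put $w=|D(x,z)\cap D(y,z)|$. Expanding, and using \eqref{eq:cube},
\begin{align}\label{eq:expand}
\iprod{\Phi(x)-\Phi(z)}{\Phi(y)-\Phi(z)}={}&4w+t^2\sum_{j=1}^mQ_j(x,y,z)\nonumber\\
&+t^4\iprod{U(x)-U(z)}{U(y)-U(z)}.
\end{align}
We estimate the sum using Lemma \ref{lem:block}, dividing the blocks into three kinds.
\begin{itemize}
\item The blocks which miss $D(x,z)$ or miss $D(y,z)$ contribute $0$.
\item The blocks which meet $D(x,z)\cap D(y,z)$ contribute at least $-A$ each. There are at most $Lw$ of them.
\item The remaining blocks meet $D(x,z)$ and $D(y,z)$ in disjoint non-empty sets, and contribute at least $1$ each. By Lemma \ref{lem:expander} there are at least $m/3-Lw$ of them.
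\end{itemize}
Thus the sum is at least $m/3-2ALw$. The last term in \eqref{eq:expand} is at least $-4t^4L^2A^2n=-t^2m/6$. Since $2ALt^2\le4$, we conclude that
\[
\iprod{\Phi(x)-\Phi(z)}{\Phi(y)-\Phi(z)}\ge(4-2ALt^2)\,w+\frac{t^2m}{6}\ge\frac{t^2m}{6}.
\]
The case $x=y$ shows that $\Phi$ is injective. By \eqref{eq:diam}, the set $\Phi(C)$ is $\delta$-acute with
\begin{equation}\label{eq:delta}
\delta=\frac{t^2m}{120\,n}=\frac{1}{2880\,d^2A^2},
\end{equation}
and this number depends only on $\eta$.

Finally, given a large dimension $N$, let $n$ be the largest multiple of $d$ with $(1+\eta)n\le N$. Then $\Phi(C)$ embeds isometrically in $\RR^N$. Since $n\ge N/(1+\eta)-d$, it follows from \eqref{eq:eta} that $|C|\ge(2-\eps)^N$ for large $N$.
\end{proof}

\section{An Upper Bound in Terms of Volume}\label{sec:upper}

With $\rho$ replaced by $0$, Theorem \ref{thm:upper} is Gorodzha's bound \eqref{eq:gor} up to a constant, and we claim no novelty for the scheme of the proof. The comparison of two $L^2$ norms below is the idea behind Shen's covering lemma in additive combinatorics (see \cite[Lemma 3.13]{Jones}). The passage to a covering through a net is also standard (compare \cite{AS}). The additional input is Lemma \ref{lem:depth}, which places most sums of two points of $K$ well inside $2K$.

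\begin{lem}\label{lem:energy}
Let $K$ and $\rho$ be as in Theorem \ref{thm:upper}, and let $\lambda=1-1/n$. For every finite $F\subset K$, some translate of $\lambda K$ contains at least $p|F|$ points of $F$, where $p=\frac1{32}(2-\rho/4)^{-n}$.
\end{lem}

\begin{proof}
Put $T=\lambda K$, and note that $\frac14\le\lambda^n\le\frac12$ and $\rho\le1$. Let
\[
s=\frac{\lambda^3\rho^2}{8},\qquad K'=\{z:B(z,s)\subseteq K\},\qquad W=(1+\lambda)K'.
\]
Fix $x\in K$. The ball $B(x,\lambda\rho)$ has volume $\lambda^n\vol(K)$, so at least half of $K$, by volume, lies outside it. For $y$ in this part, Lemma \ref{lem:depth} with $\theta=\lambda/(1+\lambda)$ gives $x+\lambda y\in W$, because $\theta(1-\theta)\ge\lambda/4$. Hence
\begin{equation}\label{eq:half}
\vol((x+T)\cap W)\ge\tfrac12\vol(T)\qquad\text{for all } x\in K .
\end{equation}
Since $K'+sB_2^n\subseteq K$, the Brunn--Minkowski inequality gives
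\[
\left(\frac{\vol(K')}{\vol(K)}\right)^{1/n}\le1-\frac{s}{\rho}\le1-\frac\rho8+\frac3{8n}\le\left(1-\frac\rho8\right)\left(1+\frac3{7n}\right).
\]
Therefore $\vol(W)\le2(2-\rho/4)^n\vol(K)\le8(2-\rho/4)^n\vol(T)$.

Assume $F\neq\emptyset$, and let $f=\sum_{x\in F}1_{x-T}$ and $g=\sum_{x\in F}1_{x+T}$. Then $f(v)$ is the number of points of $F$ in $v+T$. The reflection $v\mapsto x+x'-v$ maps $(x-T)\cap(x'-T)$ onto $(x+T)\cap(x'+T)$, so $\int f^2=\int g^2$. By the Cauchy--Schwarz inequality and \eqref{eq:half},
\[
|F|\,\vol(T)\,\max f\ \ge\int f^2=\int g^2\ \ge\ \frac{\left(\int_Wg\right)^2}{\vol(W)}\ \ge\ \frac{|F|^2\,\vol(T)^2}{4\,\vol(W)} .
\]
Thus $\max f\ge p|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Place the barycenter of $K$ at the origin. It is classical that then $-K\subseteq nK$, so $K_0=K\cap(-K)$ contains $\frac1nK$. Let $F\subset K$ be a maximal set for which the translates $x+\frac1{4n}K_0$, $x\in F$, are pairwise disjoint. They lie in $(1+\frac1{4n})K$, so $|F|\le(5n^2)^n$. By maximality, $K\subseteq F+\frac1{2n}K$.

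Apply Lemma \ref{lem:energy} repeatedly to the part of $F$ which is not yet covered. After $j$ steps at most $e^{-pj}|F|$ points remain. So $F$ is covered by at most
\[
1+\frac{n\ln(5n^2)}{p}\le33\,n\ln(5n^2)\left(2-\frac\rho4\right)^n
\]
translates of $\lambda K$. The same number of translates of $(1-\frac1{2n})K\subset{\rm int}(K)$ cover $K$. A boundary point lying in ${\rm int}(K)-v$ is illuminated by $v$, and the bound follows. For the last assertion use $(1-\rho/8)^n\le e^{-\rho n/8}\le n^{-9/8}$.
\end{proof}

\section{Lifting Polytopes}\label{sec:transfer}

The obstructions to illuminating a polytope are linear dependencies among its outer normals. These may disappear under a small perturbation, as they do for the cube. We show that one extra dimension makes all of them stable at once. The lifting is again of the Gerencs\'er--Harangi type.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
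Assume that $0\in{\rm int}(P)$, and let $x_1,\dots,x_N$ be the vertices of $P$. Choose $w_j\in\RR^n$ with $\iprod{w_j}{x_j-x_i}\ge1$ for all $i\ne j$.

Call a non-empty set $J\subseteq\{1,\dots,N\}$ dependent if there are outer normals $u_j\ne0$ of $P$ at $x_j$, for $j\in J$, with $\sum_{j\in J}u_j=0$. Then $|J|\ge2$, and $h_j:=\iprod{u_j}{x_j}>0$. Fix one such system of normals for every dependent $J$.

If a set of vertices cannot be illuminated by a single vector, then its set of indices has a dependent subset. Indeed, by separation, $0$ is a convex combination of the outer unit normals of the facets through these vertices. Assign each facet which occurs in the combination to one of these vertices lying on it. Each non-empty group of terms adds up to a non-zero outer normal at its vertex.

For $s\in(0,1/2)$ let
\[
y_j=\big((1-s^{2j})x_j,\ s^j\big)\in\RR^{n+1},\qquad j=1,\dots,N .
\]
Given a dependent set $J$, put $k=\min J$, $\sigma=s^{2k+1/2}$ and $\psi=2h_ks^k$, and define
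\[
\nu_j=\left(u_j+\sigma w_j,\ -\frac{\psi}{|J|-1}\right)\ \ \text{ for } j\in J\setminus\{k\},\qquad
\nu_k=\Big(u_k-\sigma\sum_{j\in J\setminus\{k\}}w_j,\ \psi\Big).
\]
Then $\sum_{j\in J}\nu_j=0$. We claim that for small $s$,
\begin{equation}\label{eq:exposed}
\iprod{\nu_j}{y_j-y_i}>0\qquad\text{for all } j\in J \text{ and } i\in\{1,\dots,N\}\setminus\{j\}.
\end{equation}
If $\iprod{u_j}{x_i}<h_j$, the left hand side has a positive limit as $s\to0$. So assume that $\iprod{u_j}{x_i}=h_j$. When $j\ne k$, the left hand side equals
\[
\sigma\iprod{w_j}{x_j-x_i}+\left[s^{2i}\iprod{u_j+\sigma w_j}{x_i}+\frac{\psi s^i}{|J|-1}\right]-\left[s^{2j}\iprod{u_j+\sigma w_j}{x_j}+\frac{\psi s^j}{|J|-1}\right].
\]
The first term is at least $\sigma$. The first bracket is positive for small $s$, and the second is $O(s^{2k+1})=o(\sigma)$ since $j>k$. When $j=k$, the left hand side equals
\[
h_k(s^{2i}-s^{2k})+2h_ks^k(s^k-s^i)+O(\sigma)=h_k(s^k-s^i)^2+O(\sigma).
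\]
This is at least $\frac14h_ks^{2k}-O(s^{2k+1/2})$, and \eqref{eq:exposed} is proved.

Fix $s$ so small that \eqref{eq:exposed} holds for all dependent sets $J$, and that $\iprod{(w_j,0)}{y_j-y_i}>0$ for all $i\ne j$. The finitely many pairs $(y_j,\nu_j)$ and $(y_j,(w_j,0))$ then have a common positive margin. Lemma \ref{lem:balls} gives a ball-polyhedron $K$ which, after a dilation of the points, has every $y_j$ on its boundary, with the prescribed outer normals.

A vector cannot illuminate all the points $y_j$, $j\in J$, of a dependent set, because $\sum_{j\in J}\nu_j=0$. Hence whenever one vector illuminates a set of points $y_j$ on $K$, some vector illuminates the corresponding vertices $x_j$ of $P$. It follows that $I(K)$ vectors illuminate all the vertices of $P$. They illuminate all of $\partial P$, since the normal cone at any boundary point is contained in the normal cone at some vertex.
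\end{proof}

\section{An application and open problems}

\subsection{Equilateral sets in uniformly convex spaces}

Petty \cite{Petty} showed that an equilateral set in an $n$-dimensional normed space has at most $2^n$ points, a bound attained in $\ell_\infty^n$. Every base below $2$ can be reached by norms which are uniformly convex and isomorphic to the Euclidean norm, with constants independent of the dimension.

\begin{cor}
For every $\eps\in(0,1)$ there exists $r>0$ such that, for all large $n$, there is a norm $\|\cdot\|$ on $\RR^n$ which admits an equilateral set of at least $(2-\eps)^n$ points and satisfies
\[
r\|x\|\le\|x\|_2\le\|x\|\ \ \text{ for all } x,\qquad
\left\|\frac{x+y}2\right\|\le1-\frac{r^2}{8}\|x-y\|^2\ \ \text{ for } \|x\|,\|y\|\le1 .
\]
\end{cor}

\begin{proof}
Take $X$ from Theorem \ref{thm:acute}, take $K\supset X$ from the proof of Proposition \ref{prop:nonsym}, and put $r=\delta^2/2$. The class $\S_n$ is closed under Minkowski averages \cite[Section 1]{AF}, so $\tilde K=\frac12(K-K)$ is a ball-body. Moreover $B(0,r)\subseteq\tilde K\subseteq B(0,1)$. Let $\|\cdot\|$ be the norm with unit ball $\tilde K$. The first inequality follows from these inclusions, and the second from the inclusions and Lemma \ref{lem:depth}. Distinct points $x,y\in X$ have opposite outer normals on $K$, so $\frac12(x-y)\in\partial\tilde K$, that is, $\|x-y\|=2$.
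\end{proof}

\subsection{What remains open}

For $r\in(0,1]$ let
\[
\beta(r)=\limsup_{n\to\infty}\ \max\{I(K):K\in\S_n,\ \inrad(K)\ge r\}^{1/n}.
\]
We have shown that $\beta(r)\le2-r/4$, and that $\beta(r)\to2$ as $r\to0$. We have not determined the rate of convergence. The value of $r$ which comes from \eqref{eq:delta} is doubly exponentially small in a power of $1/\eps$, so the two estimates are far apart.

We also do not settle the Boltyanski--Hadwiger conjecture in $\S_n$. By Remark \ref{rem:GH} and \eqref{eq:gor}, the largest illumination number in the class lies between $2^{n-1}+1$ and $O(2^nn\ln n)$. By Theorem \ref{thm:upper}, in high dimensions only bodies with $\rho<9\ln n/n$ are in question. By Theorem \ref{thm:transfer}, proving the conjecture for those bodies would prove it, up to a factor of $2$, for all polytopes of high dimension.

\end{document}
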